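# The complexity of separation by first-order logic with one quantifier alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the fragment $\mathcal B\Sigma_2$ of first-order logic on finite words, which consists of the Boolean combinations of $\exists^*\forall^*$ sentences. With the linear order, it defines level two of the Straubing–Thérien hierarchy. With the successor as well, it defines the languages of dot-depth two. Place and Zeitoun proved that one can decide whether two regular languages are separable in either class. The complexity remained open. For the first class, the problem was known to be PSPACE-hard and in EXPTIME. For the second, the known procedure takes doubly exponential time on automata.

We settle both cases. Separation is PSPACE-complete for $\mathcal B\Sigma_2(<)$. It is EXPTIME-complete for dot-depth two, and hardness already holds for deterministic automata over two letters. The algorithms adapt the greatest fixpoint on quadruples of states that Place and Zeitoun designed for the alternation-free fragment. At level two this computation calls itself on smaller alphabets. We bound the depth of the recursion in terms of the number of transitions that carry a single letter, independently of the size of the automaton.

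## 1 Introduction

Much of what is known about quantifier alternation on words was obtained by studying *separation*. For a class $\mathcal C$, this problem asks whether two given regular languages can be told apart by a member of $\mathcal C$, that is, whether some $K\in\mathcal C$ contains the first and is disjoint from the second. This paper is about the computational cost of that question.

We consider $\mathcal B\Sigma_2$, the Boolean closure of the $\exists^*\forall^*$ sentences, over the two classical signatures. The class $\mathcal B\Sigma_2(<)$ is level two of the Straubing–Thérien hierarchy [5]. The class $\mathcal B\Sigma_2(<,+1)$ is level two of the dot-depth hierarchy of Brzozowski and Cohen [1, 14].

**State of the art.** At level one, separation is tractable. It is P-complete for $\mathcal B\Sigma_1(<)$ [3, 4, 7]. Place and Zeitoun [13] obtained polynomial time algorithms for $\mathcal B\Sigma_1(<,+1)$ and several other signatures, by a greatest fixpoint computed directly on the input automaton.

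At level two, even definability was open for four decades [8]. Separation was shown decidable in [12], and its complexity was studied in [10]. For $\mathcal B\Sigma_2(<)$, it is in P over each fixed alphabet, and it is PSPACE-hard and in EXPTIME when the alphabet is part of the input. Dot-depth two reduces to $\mathcal B\Sigma_2(<)$ by a transfer theorem [9]. Starting from automata, this reduction produces exponentially many letters and states, so the resulting bound is doubly exponential.

**Contributions.** We prove that, for languages given by nondeterministic automata,

- $\mathcal B\Sigma_2(<)$-separation is **PSPACE-complete**, which closes the gap left in [10];
- $\mathcal B\Sigma_2(<,+1)$-separation is **EXPTIME-complete**, and is already hard for deterministic automata over two letters.

Thus, over a fixed alphabet, adding the successor turns a polynomial time problem into a provably intractable one. By [13], this does not happen at level one.

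Combining the first result with the transfer theorem only gives exponential space. To obtain exponential time, we use the *width* of an automaton: the largest number of transitions with the same label. We solve $\mathcal B\Sigma_2(<)$-separation in time $N^{O(m^9)}$ for automata of size $N$ and width $m$. The transfer theorem makes $N$ exponential, but it keeps $m$ polynomial.

**Origin of the techniques.** The scheme of the algorithms comes from [13]. Inseparable quadruples of states, under a suitable control, form the greatest fixpoint of an operator defined by an automaton on triples of states. The $\varepsilon$-transitions of this automaton come from the current set of quadruples, and they are guarded by a loop on five states. We control by subalphabets where [13] controls by group languages.

Our loops are generated by an automaton version of a saturation rule of [8, 12]. The procedures of [10, 12] also combine this rule with a greatest fixpoint, on monoids, and bounding its nesting by the size of the alphabet is an idea of [10]. The new ingredients are the localization of the fixpoint at one letter, the resulting bound in terms of width, and the lower bound. The latter starts from a succinct analogue of Masopust's reduction [4], and it removes nondeterminism with tags invisible to the logic, as in [10].

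**Organization of the paper.** Section 2 fixes terminology. Section 3 introduces the objects computed by the algorithms. Section 4 states the main results and proves the upper bounds, and Section 5 proves the lower bound. The proofs that adapt known arguments are given in the appendices.

## 2 Preliminaries

### 2.1 Words, relations and automata

We write $\mathrm{alph}(w)$ for the set of letters occurring in a word $w$. Binary relations are composed from left to right, and $\mathrm{id}_Y=\{(y,y)\mid y\in Y\}$.

An NFA is a triple $\mathcal A=(A,Q,\delta)$ with $\delta\subseteq Q\times A\times Q$. We write $L(q,r)$ for the set of words labeling a run from $q$ to $r$. By taking a disjoint union, we assume that the two input languages are given by one NFA, each with its own initial and final states. The *size* of $\mathcal A$ is $N=|A|+|Q|$. Its *width* is the least $m\ge1$ such that each letter labels at most $m$ transitions. For $c\in A$, let $W_c$ be the set of states with an outgoing $c$-transition. Thus $|W_c|\le m$.

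### 2.2 One quantifier alternation

A word $w$ is viewed as a structure with $|w|$ labeled positions and two unlabeled end positions, which are named by constants. Besides equality and the labels, the signature contains either $<$ alone, or both $<$ and $+1$. A language is in $\Sigma_2$ if it is defined by an $\exists^*\forall^*$ sentence. At this level, the end positions do not affect which languages of nonempty words are definable.

Fix one of the two signatures. For $k\ge1$, write $u\preceq_k v$ if every sentence $\exists x_1\cdots x_k\forall y_1\cdots y_k\,\varphi$, with $\varphi$ quantifier-free, that holds in $u$ also holds in $v$. Write $u\equiv_k v$ if $u\preceq_k v\preceq_k u$. We use the following standard facts freely (see, e.g., [8, 11]).

- The preorder $\preceq_k$ is compatible with concatenation, contains $\preceq_{k+1}$, and relates only words with the same alphabet.
- The equivalence $\equiv_k$ has finite index. Hence a long enough $\preceq_k$-increasing sequence contains two consecutive equivalent words.
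- The $\Sigma_2$ languages are those that are upward closed for some $\preceq_k$. They are closed under union, intersection and concatenation.
- Two languages $L_1,L_2$ are *not* $\mathcal B\Sigma_2$-separable if and only if for every $k$ there are $u\in L_1$ and $v\in L_2$ with $u\equiv_kv$. We then call them *inseparable*.

**Properties.** We need two more properties, which are proved in Appendix A. The first is the concatenation principle of [12, 13], phrased with words.

**Lemma 1.** *For all $h,k\ge1$ there is $K\ge k$ with the following property. If $w_1\cdots w_h\preceq_K x\equiv_K y$, then there are factorizations $x=x_1\cdots x_h$ and $y=y_1\cdots y_h$ with $w_i\preceq_kx_i\equiv_ky_i$ for all $i$.*

**Corollary 2.** *Let $H_1,\dots,H_h\in\Sigma_2$ and $k\geq1$. There is $K$ such that, if $u\equiv_Kv$ and each of $u,v$ has exactly one factorization in $H_1\cdots H_h$, then the corresponding factors are $\equiv_k$-equivalent.*

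The second is a form of the inequality that Pin and Weil [6] use to characterize $\Sigma_2$.

**Lemma 3.** *For every $k$ there is $h\geq 1$ such that $w^h\preceq_kw^hzw^h$ in both of the following cases:*

1. *the signature is $(<)$ and $\mathrm{alph}(z)\subseteq\mathrm{alph}(w)$;*
2. *the signature is $(<,+1)$, $|w|\ge k$, and every factor of length $k$ of $wzw$ is a factor of $ww$.*

## 3 Separation framework

### 3.1 Eliminating the successor

Let $\alpha:A^+\to T$ be a morphism onto a finite semigroup, and let $E$ be the set of idempotents of $T$. Consider the alphabet $(E\cup\{\square\})\times T\times(E\cup\{\square\})$. A word over this alphabet is *well-formed* if it has the shape
$$(\square,s_0,e_1)(e_1,s_1,e_2)\cdots(e_\ell,s_\ell,\square)\qquad\text{with }\ell\ge0\text{ and }e_1,\dots,e_\ell\in E.$$
Its *value* is $s_0e_1s_1\cdots e_\ell s_\ell$. For a language $L$ recognized by $\alpha$, let $\mathrm{wf}(L)$ be the set of well-formed words whose value is in $\alpha(L)$.

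**Theorem 4** (Place and Zeitoun [9]). *Two languages $L_1,L_2\subseteq A^+$ recognized by $\alpha$ are $\mathcal B\Sigma_2(<,+1)$-separable if and only if $\mathrm{wf}(L_1)$ and $\mathrm{wf}(L_2)$ are $\mathcal B\Sigma_2(<)$-separable.*

The empty word causes no difficulty. If both inputs contain it, they are inseparable. Otherwise it can be deleted, since $\{\varepsilon\}\in\Sigma_2$.

From here to the end of Section 4, $\preceq_k$ refers to the signature $(<)$, and we fix an NFA $\mathcal A=(A,Q,\delta)$.

### 3.2 Separation controlled by an alphabet

Let $P=Q\times Q$. We view a quadruple of states as an element of $P\times P$. A pair of words $(x,y)$ *leads from* $\pi=(q,s)$ *to* $\pi'=(r,t)$ if $x\in L(q,r)$ and $y\in L(s,t)$. For $a\in A$, let $\Delta_a$ be the set of all $(\pi,\pi')$ such that $(a,a)$ leads from $\pi$ to $\pi'$. For $B\subseteq A$, define
$$I_B=\{(\pi,\pi')\mid\text{for every $k$, some $(x,y)$ with $x,y\in B^*$ and $x\equiv_ky$ leads from $\pi$ to $\pi'$}\}.$$
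The relation $I_B$ is a preorder on $P$. It grows with $B$, it contains $\Delta_a$ for $a\in B$, and $I_\emptyset=\mathrm{id}_P$.

Since $Q$ is finite, the input languages are inseparable exactly when $I_A$ contains some $((q,s),(r,t))$, where $q,r$ are initial and final for the first language and $s,t$ are initial and final for the second. Our task is therefore to compute $I_A$.

### 3.3 Profiles

For a word $w$, let
$$\rho_k(w)=\{(\pi,\pi')\mid\text{some $(x,y)$ with $w\preceq_kx\equiv_ky$ leads from $\pi$ to $\pi'$}\}.$$
These relations decrease with $k$, and $\rho_k(u)\rho_k(v)\subseteq\rho_k(uv)$. Conversely, for $h,k,K$ as in Lemma 1,
$$\rho_K(w_1\cdots w_h)\subseteq\rho_k(w_1)\cdots\rho_k(w_h).\tag{1}$$

A *profile* is a tuple $(C,p,p',R)$ with $\emptyset\ne C\subseteq A$, $p,p'\in Q$ and $R\subseteq P\times P$. We call $C$ its alphabet. The profile is *realizable* if for every $k$ there is $w\in L(p,p')$ with $\mathrm{alph}(w)=C$ and $R\subseteq\rho_k(w)$. In that case $R\subseteq I_C$.

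Let $J=(J_C)_{C\subseteq A}$ be a family of relations on $P$. It is *sound* if $J_C\subseteq I_C$ for all $C$, and *monotone* if $J_C$ grows with $C$. The *$J$-profiles* are generated by four rules.

- **Letter.** For $(p,a,p')\in\delta$, take $(\{a\},p,p',\Delta_a)$.
- **Product.** From $(C,p,p',R)$ and $(C',p',p'',R')$, derive $(C\cup C',p,p'',RR')$.
- **Shrinking.** From $(C,p,p',R)$, derive $(C,p,p',R')$ for any $R'\subseteq R$.
- **Jump.** From $(C,p,p,\mathrm{id}_Y)$ with $Y\subseteq P$, derive $(C,p,p,J_C\cap Y^2)$.

**Lemma 5.** *If $J$ is sound, the four rules preserve realizability.*

*Proof.* Only the jump needs an argument. Fix $k$, let $h$ be given by Lemma 3, and let $w$ witness the premise for $k$. Let $(\pi,\pi')\in I_C\cap Y^2$. There are pairs $(x,y)$ and $(x',y')$ of equivalent words above $w$, leading from $\pi$ to $\pi$ and from $\pi'$ to $\pi'$ respectively. There is also a pair $(u,v)$ of equivalent words of $C^*$ leading from $\pi$ to $\pi'$. Then
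$$w^h\preceq_kw^huw^h\preceq_kx^hu\,x'^h\equiv_ky^hv\,y'^h.$$
Hence $(\pi,\pi')\in\rho_k(w^h)$, and $w^h$ witnesses the conclusion. ∎

Let $B\ne\emptyset$. A profile is *$B$-elementary* if it can be obtained by products and shrinking from

- letter profiles for letters of $B$, and
- realizable profiles whose alphabets are *strictly* included in $B$.

Such a profile is realizable, and its alphabet may be $B$ itself. The next statement says that jumps with alphabet $B$ never need to be nested. It is proved in Appendix B.

**Proposition 6.** *A profile with alphabet $B$ is realizable if and only if it can be obtained by products and shrinking from $B$-elementary profiles and from profiles $(B,p,p,I_B\cap Y^2)$ such that $(B,p,p,\mathrm{id}_Y)$ is $B$-elementary.*

An induction on $|B|$ gives the following consequence.

**Corollary 7.** *Every realizable profile is an $I$-profile. Moreover, if $J_C=I_C$ for all $C\subsetneq B$, then every $B$-elementary profile is a $J$-profile.*

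## 4 Separation algorithms for $\mathcal B\Sigma_2(<)$ and $\mathcal B\Sigma_2(<,+1)$

### 4.1 Statements

**Characterization of $I_B$.** A *gate* is a triple $(p,\pi,\pi')\in Q\times P\times P$, so it consists of five states. Its *$B$-loop* is the profile $(B,p,p,\mathrm{id}_{\{\pi,\pi'\}})$.

Let $\mathcal P$ be a set of profiles, $X$ a set of gates, and $S\subseteq P\times P$. We define a graph on $Q\times P$ with two kinds of edges.

- An *ordinary edge* $(p,\pi)\to(p',\pi')$ exists when some $(C,p,p',R)\in\mathcal P$ has $(\pi,\pi')\in R$.
- An *$\varepsilon$-edge* $(p,\pi)\to(p,\pi')$ exists when $(p,\pi,\pi')\in X$ and $(\pi,\pi')\in S$.

Let $\tau_{\mathcal P,X}(S)$ be the set of all $(\pi,\pi')$, with $\pi=(q,s)$ and $\pi'=(r,t)$, such that this graph has two possibly empty paths
$$(q,\pi)\to^*(r,\pi')\qquad\text{and}\qquad(s,\pi)\to^*(t,\pi').\tag{2}$$
The map $\tau_{\mathcal P,X}$ is increasing. Its greatest fixpoint $\mathrm{gfp}(\mathcal P,X)$ grows with $\mathcal P$ and $X$. Given $X$ and the ordinary edges, it is computable in polynomial time by iterating from $P\times P$.

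Write $\mathcal E_B$ for the set of $B$-elementary profiles. For $c\in B$, let $X_{B,c}$ be the set of gates whose $B$-loop is $B$-elementary and whose five states all belong to $W_c$.

**Theorem 8.** *Let $\emptyset\ne B\subseteq A$.*

1. *Suppose that the profiles of $\mathcal P$ are realizable, with alphabets included in $B$, and that the $B$-loops of the gates of $X$ are realizable. Then $\mathrm{gfp}(\mathcal P,X)\subseteq I_B$.*
2. *For every $c\in B$, we have $I_B=\mathrm{gfp}(\mathcal E_B,X_{B,c})$.*

The theorem is proved in Section 4.2. We first draw its consequences.

**Theorem 9.** *$\mathcal B\Sigma_2(<)$-separation is PSPACE-complete for NFAs.*

*Proof.* Hardness is proved in [10]. For the upper bound, we use three recursive procedures with a parameter $B$.

The first tests whether a profile is $B$-elementary. Shrinking can be postponed to the end, so it suffices to guess the factors of a product one at a time and store the running product. A factor with a smaller alphabet is checked by the third procedure. Profiles have polynomial size, so Savitch's construction makes this search deterministic in polynomial space, recursive calls excluded.

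The second computes $I_B$ by Theorem 8(2). It obtains the gates and the ordinary edges from the first procedure.

The third tests whether a profile with alphabet $B$ is realizable. It searches for a product as in Proposition 6, using the first two procedures.

The call stack has depth $O(|A|)$, and each frame has polynomial size. ∎

The freedom to choose $c$ in Theorem 8 yields a second algorithm, presented in Section 4.3.

**Theorem 10.** *$\mathcal B\Sigma_2(<)$-separation is decidable in time $N^{O(m^9)}$ for NFAs of size $N$ and width $m$.*

**Theorem 11.** *$\mathcal B\Sigma_2(<,+1)$-separation is EXPTIME-complete for NFAs. It is EXPTIME-hard for deterministic automata over a two-letter alphabet.*

*Proof of the upper bound.* Let the input NFA have $n$ states. Let $T\subseteq2^{Q\times Q}$ be its transition semigroup, with $\alpha(w)=\{(q,r)\mid w\in L(q,r)\}$. We apply Theorem 4.

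Build an NFA with state set $Q\times(E\cup\{\mathit{in},\mathit{out}\})$ as follows. The letter $(e,s,f)$ labels a transition from $(q,e)$ to $(r,f)$ for each $(q,r)\in esf$. Here $\square$ acts as the identity in the product, and it stands for $\mathit{in}$ in a source and for $\mathit{out}$ in a target. The runs from $(q,\mathit{in})$ to $(r,\mathit{out})$ are labeled by exactly the well-formed words whose value contains $(q,r)$. So this NFA recognizes $\mathrm{wf}(L_1)$ and $\mathrm{wf}(L_2)$.

It can be built in exponential time, its size is $2^{O(n^2)}$, and its width is at most $n^2$. The algorithm of Theorem 10 therefore runs on it in time $2^{O(n^{20})}$. ∎

The lower bound is proved in Section 5. The table summarizes the results for NFAs.

| Signature | $\mathcal B\Sigma_1$ | $\mathcal B\Sigma_2$, previously | $\mathcal B\Sigma_2$, this paper |
|---|---|---|---|
| $<$ | P-complete [3, 4, 7] | PSPACE-hard, in EXPTIME [10] | PSPACE-complete |
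| $<,+1$ | in P [13] | in 2-EXPTIME [9, 10] | EXPTIME-complete |

**Remark.** When the inputs are given by a morphism into a finite monoid, the reduction of Theorem 4 is polynomial. By Theorem 9, separation for dot-depth two is then in PSPACE. It is shown in [10] that, for many classes, separation has the same complexity for automata and for monoids. This fails for dot-depth two unless PSPACE = EXPTIME.

### 4.2 Proof of Theorem 8

**First part: soundness.** We prove the first assertion. Let $S=\mathrm{gfp}(\mathcal P,X)$, fix $k$, and let $h$ be given by Lemma 3. We use alternating sequences of words, as in [3].

For $\pi=(q,s)$ and $\pi'=(r,t)$, a *tower* for $(\pi,\pi')$ is a sequence $x_1\preceq_k\cdots\preceq_kx_n$ of words of $B^*$ that belong alternately to $L(q,r)$ and $L(s,t)$. It is a *left* tower if the alternation starts with $L(q,r)$, and a *right* tower if it starts with $L(s,t)$.

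We show by induction on $n$ that every pair in $S$ has left and right towers of length $n$. A long tower contains two consecutive equivalent words and $k$ is arbitrary, so this gives $S\subseteq I_B$.

The case $n=0$ is trivial. Assume the statement for $n$, and fix a side, left or right. We claim the following.

> For every path $(p,\pi)\to^*(p',\pi')$ in the graph associated with $S$, there are a word $w\in L(p,p')\cap B^*$ and a tower of length $n$ for $(\pi,\pi')$, of the fixed side, all of whose words are $\preceq_k$-above $w$.

For the empty path, take all words empty. The property is preserved when paths are concatenated. It remains to treat single edges.

An ordinary edge comes from a realizable profile. This gives $w\preceq_kx\equiv_ky$ with $(x,y)$ leading from $\pi$ to $\pi'$. The tower alternates between $x$ and $y$.

For an $\varepsilon$-edge, the $B$-loop of the gate $(p,\pi,\pi')$ is realizable. As in the previous case, we get $w\in L(p,p)$ with $\mathrm{alph}(w)=B$, and towers $(x_i)$ for $(\pi,\pi)$ and $(x'_i)$ for $(\pi',\pi')$, both above $w$. Since $(\pi,\pi')\in S$, the induction hypothesis gives a tower $(z_i)$ for $(\pi,\pi')$. Take these three towers of length $n$ and of the fixed side. The words $x_i^hz_i\,x_i'^h$ then form a tower for $(\pi,\pi')$. They are above $w^h\in L(p,p)$ by Lemma 3, because $z_i\in B^*$. This proves the claim.

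Now let $(\pi,\pi')\in S=\tau_{\mathcal P,X}(S)$. Apply the claim to the first path in (2), with a right tower. Putting $w\in L(q,r)$ in front gives a left tower of length $n+1$. Symmetrically, the second path gives a right tower of length $n+1$.

**Second part: completeness.** Fix $c\in B$. By the first part, $\mathrm{gfp}(\mathcal E_B,X_{B,c})\subseteq I_B$. For the converse, it suffices to prove that $I_B\subseteq\tau_{\mathcal E_B,X_{B,c}}(I_B)$.

Let $(\pi,\pi')\in I_B$, with $\pi=(q,s)$ and $\pi'=(r,t)$. If $\pi=\pi'$, the empty paths satisfy (2). Otherwise, the witnesses $x\equiv_ky$ are nonempty, and some $C\subseteq B$ is their alphabet for infinitely many $k$. Taking $w=x$ or $w=y$, we see that
$$(C,q,r,\{(\pi,\pi')\})\quad\text{and}\quad(C,s,t,\{(\pi,\pi')\})$$
are realizable. If $C\ne B$, they are $B$-elementary, and (2) holds with two ordinary edges.

If $C=B$, Proposition 6 gives the two paths of (2), provided that we also allow *free steps*. These are the steps $(p,\pi_1)\to(p,\pi_2)$ such that $(\pi_1,\pi_2)\in I_B$ and
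$$g=(B,p,p,\mathrm{id}_{\{\pi_1,\pi_2\}})$$
is $B$-elementary. We simulate each free step by using a gate located in $W_c$.

**Lemma 12.** *Every $B$-elementary profile whose alphabet contains $c$ is a shrinking of a product of $B$-elementary profiles, one of which is a letter profile for $c$.*

*Proof.* It suffices to treat a realizable profile with alphabet $C\subsetneq B$, where $c\in C$. It is an $I$-profile by Corollary 7. All profiles in its derivation are realizable and have alphabets included in $C$, so they are $B$-elementary. We use induction on this derivation. Letters, products and shrinking are immediate. The conclusion of a jump is equal to the product of its premise with that conclusion, and the induction hypothesis applies to the premise. ∎

Since $g=gg$, Lemma 12 shows that $g$ is a shrinking of a product $g_1g_2$ of $B$-elementary profiles
$$g_1=(C_1,p,\bar p,R_1),\qquad g_2=(C_2,\bar p,p,R_2),$$
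where $g_2$ is a product that starts with a letter profile for $c$. For $i=1,2$, choose $\bar\pi_i$ with $(\pi_i,\bar\pi_i)\in R_1$ and $(\bar\pi_i,\pi_i)\in R_2$.

Because $g_2$ starts with $c$, the five states of $(\bar p,\bar\pi_1,\bar\pi_2)$ belong to $W_c$. The $B$-loop of this gate is a shrinking of $g_2g_1$, so the gate belongs to $X_{B,c}$. Moreover, $(\bar\pi_1,\bar\pi_2)\in R_2I_BR_1\subseteq I_B$. The free step can thus be replaced by the path
$$(p,\pi_1)\to(\bar p,\bar\pi_1)\to(\bar p,\bar\pi_2)\to(p,\pi_2),$$
which consists of an ordinary edge, an $\varepsilon$-edge and an ordinary edge. This completes the proof of Theorem 8. ∎

### 4.3 Proof of Theorem 10

We first bound the number of nested alphabets that contribute new quadruples. We then show how to carry out one level of the recursion without enumerating all subalphabets.

**First part: the depth.** Let $O_B$ be the least preorder on $P$ containing $\Delta_a$ for all $a\in B$ and $I_C$ for all $C\subsetneq B$. Clearly $O_B\subseteq I_B$. Call $B$ *critical* if $O_B\ne I_B$. The empty alphabet is not critical. The *height* of $B$ is the largest $h\geq 0$ for which there are critical alphabets $B_1\subsetneq\cdots\subsetneq B_h\subseteq B$.

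**Lemma 13.** *The height of $A$ is at most $m^4$.*

*Proof.* Consider such a chain, choose $c\in B_1$, and let $V=W_c^2\times W_c^2$.

The relation of a $B_i$-elementary profile is included in $O_{B_i}$. By Theorem 8(2), every pair of $I_{B_i}$ is therefore a composition of pairs of $O_{B_i}$ and pairs of $I_{B_i}\cap V$. Since $B_i$ is critical, it follows that $I_{B_i}\cap V\not\subseteq O_{B_i}$.

For $i>1$, we have $I_{B_{i-1}}\subseteq O_{B_i}$. Hence the sets $I_{B_i}\cap V$ are nonempty and strictly increasing, and $h\le|V|\le m^4$. ∎

Given a family $J$ and an alphabet $D$, let $\mathcal P_D(J)$ be the set of $J$-profiles whose alphabet is included in $D$. A nonempty alphabet $D$ *supports* a set $X$ of gates, relative to $J$, if the $D$-loop of every gate of $X$ is a $J$-profile.

We define families $J^0,J^1,\dots$ as follows. Let $J^0_B$ be the least preorder containing $\Delta_a$ for all $a\in B$. Let $J^{d+1}_B$ be the least preorder containing $J^0_B$ and all the relations
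$$\mathrm{gfp}(\mathcal P_D(J^d),X),\qquad\text{where $|X|\le m^5$, $D\subseteq B$, and $D$ supports $X$ relative to $J^d$.}\tag{3}$$
Each $J^d$ is monotone by definition. Each is sound, by induction on $d$, using Lemma 5 and Theorem 8(1).

**Lemma 14.** *If $B$ has height at most $d$, then $J^d_B=I_B$.*

*Proof.* We prove $I_B\subseteq J^d_B$ by induction on $|B|$, for all $d$ at once.

Suppose that $B$ is not critical. For $C\subsetneq B$, we have $I_C=J^d_C\subseteq J^d_B$. Hence $I_B=O_B\subseteq J^d_B$.

Suppose that $B$ is critical. Then $d\ge1$, and every $C\subsetneq B$ has height at most $d-1$, so $J^{d-1}_C=I_C$. By Corollary 7, $\mathcal E_B\subseteq\mathcal P_B(J^{d-1})$. Choose $c\in B$. The set $X_{B,c}$ has at most $m^5$ gates, and $B$ supports it relative to $J^{d-1}$. By Theorem 8(2), one of the relations (3) that generate $J^d_B$ contains $I_B$. ∎

**Second part: one level of recursion.** Let $J$ be a monotone family, given by an oracle that returns $J_C$ on input $C$. For $D\subseteq A$, define
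$$U_D(p,p',R)=\bigcup\{C\subseteq D\mid(C,p,p',R)\text{ is a $J$-profile}\}.$$
This set is empty exactly when there is no such profile.

**Lemma 15.** *The nonempty values of $U_D$ can be tabulated with $N^{O(m^4)}$ steps and oracle calls.*

*Proof.* By induction on derivations, the domain and the range of the relation of a $J$-profile have at most $m^2$ elements each. Hence only $N^{O(m^4)}$ triples $(p,p',R)$ are relevant. Start with $U$ empty on all of them, and apply the following updates until nothing changes.

1. For $(p,a,p')\in\delta$ with $a\in D$, add $a$ to $U(p,p',\Delta_a)$.
2. If $U(p,p',R)$ and $U(p',p'',R')$ are both nonempty, add their letters to $U(p,p'',RR')$.
3. If $R'\subseteq R$, add the letters of $U(p,p',R)$ to $U(p,p',R')$.
4. If $C=U(p,p,\mathrm{id}_Y)$ is nonempty, add its letters to $U(p,p,J_C\cap Y^2)$.

Each entry grows at most $|A|$ times, which gives the time bound.

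The inclusion $U\subseteq U_D$ is an invariant. This is clear for the first three updates. For the fourth, let $\hat C=U_D(p,p,\mathrm{id}_Y)\supseteq C$. Since $\mathrm{id}_Y\mathrm{id}_Y=\mathrm{id}_Y$, taking a product shows that $(\hat C,p,p,\mathrm{id}_Y)$ is itself a $J$-profile. As $J_C\subseteq J_{\hat C}$, a jump followed by a shrinking yields $(\hat C,p,p,J_C\cap Y^2)$.

Conversely, on termination, every $(C,p,p',R)\in\mathcal P_D(J)$ satisfies $C\subseteq U(p,p',R)$. This follows by induction on the derivation. For a jump, use the fourth update, the monotonicity of $J$, and then the third update. ∎

We now compute $J^{d+1}_B$ with an oracle for $J=J^d$. Enumerate the $N^{O(m^5)}$ sets $X$ of at most $m^5$ gates. For a fixed $X$, the relation (3) grows with $D$. So it suffices to find a greatest $D\subseteq B$ that supports $X$, if some alphabet does. Start with $D=B$ and repeat
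$$D\leftarrow D\cap\bigcap_{(p,\pi,\pi')\in X}U_D(p,p,\mathrm{id}_{\{\pi,\pi'\}}).\tag{4}$$
Every subalphabet of $B$ that supports $X$ remains included in $D$. After at most $|A|$ rounds, $D$ is stable. If it is nonempty, then it supports $X$, by the product argument in the proof of Lemma 15.

The ordinary edges for $\mathcal P_D(J)$ are given by the condition $U_D(p,p',\{(\pi,\pi')\})\ne\emptyset$. We can therefore compute (3).

Thus $J^{d+1}_B$ is obtained with $N^{O(m^5)}$ steps and calls to $J^d$. By Lemmas 13 and 14, $I_A=J^{m^4}_A$. Evaluating this relation recursively takes time $(N^{O(m^5)})^{m^4}=N^{O(m^9)}$. ∎

## 5 Lower bound for $\mathcal B\Sigma_2(<,+1)$

We prove the hardness assertion of Theorem 11. After the transfer to well-formed words, iteration (4) may take exponentially many rounds, and the reduction shows that such an iteration can simulate an alternating machine. In this section, $\preceq_k$ and inseparability refer to the signature $(<,+1)$.

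### 5.1 Statements

For a finite set $F$ of nonempty words, let $\mathrm{Av}(F)$ be the set of words that *avoid* $F$, meaning that they have no factor in $F$. This is a $\Sigma_2$ language. Two languages $L_1,L_2$ are *$F$-inseparable* if $L_1\cap\mathrm{Av}(F)$ and $L_2\cap\mathrm{Av}(F)$ are inseparable.

The reduction has two steps. The first produces an instance with several sets of forbidden factors.

**Proposition 16.** *Fix a problem in EXPTIME. From an instance, one can compute in polynomial time deterministic automata for languages $L_1,L_2\subseteq A^+$ and $\mathrm{Av}(F_1),\dots,\mathrm{Av}(F_n)$, where each $F_j\subseteq A^+$ is finite, such that the instance is positive if and only if $L_1$ and $L_2$ are $(F_1\cup\cdots\cup F_n)$-inseparable.*

Intersecting all these automata would be too costly. The second step removes one set $F_j$ at a time, at an *additive* cost. Both steps use the following construction.

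**Linked words.** Extend $A$ to an alphabet $A'$ with four fresh letters $\langle$, $\rangle$, $b$ and $\#$. For $j\in\{0,1,2\}$, a *link of type $j$* is a word of
$$G_j=\langle\,b^+(\#b^+)^{j+1}\rangle.$$
Let $G=G_0\cup G_1\cup G_2$. A *linked word* is a word of $(A^+G)^+$. Its maximal factors in $A^+$ are its *blocks*. Its *pivot* is its first link of odd length, if there is one.

Each $G_j$ is a $\Sigma_2$ language, so the logic can detect the type of a link. However, long links of different types have the same short factors, and the logic cannot locate the pivot by counting letters.

Let $L\subseteq A^+$, let $F\subseteq A^+$ be finite, and let $j\in\{1,2\}$. We define $\mathrm{Fil}_j(L,F)$ as the set of linked words that have a pivot and satisfy the following conditions:

- the pivot has type $j$, and all later links have type $0$;
- all blocks before the pivot belong to $L$, and all blocks after it avoid $F$.

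**Proposition 17.** *Let $L_1,L_2\subseteq A^+$, and let $F,F'\subseteq A^+$ be finite. Then $L_1$ and $L_2$ are $(F\cup F')$-inseparable if and only if $\mathrm{Fil}_1(L_1,F)$ and $\mathrm{Fil}_2(L_2,F)$ are $F'$-inseparable.*

We first use the two propositions to finish the proof of Theorem 11.

A deterministic automaton for $\mathrm{Fil}_j(L,F)$ needs one copy of the automaton for $L$, one copy of the automaton for $\mathrm{Av}(F)$, and a constant number of further states to read the links. It restarts the first copy on each block before the pivot, and the second copy on each block after it.

Start from Proposition 16 and apply Proposition 17 for $F_1,\dots,F_n$ in turn, with fresh letters each time. The automata for the languages $\mathrm{Av}(F_j)$ extend to the fresh letters, which reset them unless they have already rejected. In polynomial time, we get two deterministic automata whose languages are inseparable exactly when the instance is positive.

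It remains to reduce the alphabet $\{a_1,\dots,a_\ell\}$ to two letters. Let $\eta(a_i)=1^i0$. This is a prefix code, so the encoded languages have deterministic automata of polynomial size. We check that the encoding preserves inseparability in both directions.

First, $u\preceq_kv$ implies $\eta(u)\preceq_k\eta(v)$. Indeed, in the Ehrenfeucht–Fraïssé game, one answers a position in the code of a letter by the position with the same offset in the code of the answering letter.

Conversely, a $\Sigma_2$ sentence about $u$ translates into a $\Sigma_2$ sentence about $\eta(u)$. We relativize the quantifiers to the positions not labeled $1$. The labels and the successor of $u$ are determined by bounded neighborhoods in $\eta(u)$, so they and their negations have universal definitions, which we substitute. Hence for every $k$ there is $K$ such that $\eta(u)\equiv_K\eta(v)$ implies $u\equiv_kv$. This proves Theorem 11.

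### 5.2 Building equivalent linked words

Both remaining proofs use the following notation. Given $k$, let $h$ be as in Lemma 3. Choose $\nu\ge k$ such that $b^\nu\equiv_kb^{\nu+1}$, which is possible because first-order languages are aperiodic. The *standard links* are
$$g_j=\langle\,b^\nu(\#b^\nu)^{j+1}\rangle\qquad(j=0,1,2).$$
The *trace* of a set $\mathcal Z\subseteq A^+$ is the set of factors of length $k$ of the words $b^k\rangle\,x\,\langle b^k$ with $x\in\mathcal Z$.

**Fact 18.** *Let $z$ be a linked word whose links are standard.*

1. *Any link of $z$ can be made the pivot without changing the blocks, the types of the links, or the $\equiv_k$-class.*
2. *Let $w=x_1g_0\cdots x_rg_0$ with $x_1,\dots,x_r\in A^+$. If the trace of the set of blocks of $z$ is included in the trace of $\{x_1,\dots,x_r\}$, then $w^h\preceq_kw^hzw^h$.*

*Proof.* For the first assertion, adjust the parity of each link by replacing one factor $b^\nu$ with $b^{\nu+1}$ when needed.

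For the second, consider a factor of length $k$ of $wzw$. If it lies inside a link, it contains at most one letter other than $b$, and it occurs in $g_0$. Otherwise, it meets exactly one block, and so it belongs to the trace of $\{x_1,\dots,x_r\}$. In both cases it occurs in $ww$, and Lemma 3 applies. ∎

### 5.3 Proof of Proposition 17

**First part: from left to right.** Fix $k$, and take $x\in L_1$ and $y\in L_2$ avoiding $F\cup F'$, with $x\equiv_ky$. Let $w=xg_0$ and $u_0=w^h$. For $i\geq1$, let
$$u_i=u_{i-1}\,xg_1\,w^h\ \text{ if $i$ is odd},\qquad u_i=u_{i-1}\,xg_2\,w^h\ \text{ if $i$ is even}.$$
Each $u_i$ ends with $w^h$, so Fact 18 gives $u_i\preceq_ku_{i+1}$. Hence $u_i\equiv_ku_{i+1}$ for some $i\ge1$.

In the word of odd index, make the last $g_1$ the pivot. In the word of even index, replace all blocks by $y$ and make the last $g_2$ the pivot. The resulting words are $\equiv_k$-equivalent and avoid $F'$. They belong to $\mathrm{Fil}_1(L_1,F)$ and $\mathrm{Fil}_2(L_2,F)$ respectively.

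**Second part: from right to left.** Fix $k$. We take $k'$ large with respect to $k$, and $K$ large with respect to $k'$ and $F$. Let $u\in\mathrm{Fil}_1(L_1,F)$ and $v\in\mathrm{Fil}_2(L_2,F)$ avoid $F'$, with $u\equiv_Kv$.

We claim that $u$ and $v$ have suffixes $u''\equiv_{k'}v''$ that start at the beginning of a block, avoid $F$, and contain the respective pivots of $u$ and $v$.

If $u$ avoids $F$, then so does $v$, and we take the whole words. Otherwise, each of $u$ and $v$ has a last block that does not avoid $F$. Write $u=u'gu''$ and $v=v'g'v''$, where $u'$ and $v'$ end with these blocks and $g,g'$ are links. These are the only factorizations of $u$ and $v$ in the product of $\Sigma_2$ languages
$$(A'^*FA^*)\cdot G\cdot\mathrm{Av}(F).$$
By Corollary 2, $g\equiv_{k'}g'$ and $u''\equiv_{k'}v''$. In particular, $g$ and $g'$ have the same type.

Blocks after a pivot avoid $F$. So the pivot of $u$ is $g$ or lies in $u''$, and the pivot of $v$ is $g'$ or lies in $v''$. The two pivots have different types, hence at least one of $u''$ and $v''$ contains a link of nonzero type. This is a $\Sigma_2$ property, so both do. Since the pivot is the last link of nonzero type, both suffixes contain their pivots. This proves the claim.

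Let $x$ and $y$ be the first blocks of $u''$ and $v''$. They precede the pivots, so $x\in L_1$ and $y\in L_2$, and they avoid $F\cup F'$. Corollary 2, applied to the product $A^+\cdot(\langle A'^*)$, gives $x\equiv_ky$. ∎

### 5.4 Proof of Proposition 16

**The machine.** EXPTIME equals alternating polynomial space [2]. Fix an alternating polynomial space machine for the problem. We may assume that all its computation paths halt, and that each nonhalting configuration has a left and a right successor. On the given instance, configurations are encoded in the usual way by words of $\Gamma^n$, where $\Gamma$ is fixed and $n$ is polynomial.

A *move* is a partial map $\mu$ on $\Gamma^n$ given by $n$ partial tables. The $j$-th table computes the $j$-th letter of $\mu(c)$ from the letters of $c$ at distance at most one from position $j$. The value $\mu(c)$ is defined when all $n$ tables are defined on $c$. We use three sets of moves, with pairwise distinct names.

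- $M_0$ contains the left successor, the right successor restricted to existential configurations, and the identity restricted to accepting halting configurations.
- $M_1$ is defined in the same way, with left and right exchanged.
- $M_2$ contains only the constant map to the initial configuration.

A set $W\subseteq\Gamma^n$ is *closed* if it is nonempty and, for all $c\in W$ and $d\in\{0,1,2\}$, some move of $M_d$ maps $c$ into $W$.

The machine accepts if and only if there is a closed set. Indeed, if it accepts, then the reachable configurations from which it accepts form a closed set. Conversely, a closed set contains the initial configuration, both successors of each of its universal configurations, a successor of each of its existential configurations, and no rejecting configuration. As all paths halt, the machine accepts.

**The languages.** Let $M=M_0\cup M_1\cup M_2$, and let $\iota,\ell_0,\ell_1,\ell_2$ be four further names for the identity move. The base alphabet is $A_0=\Gamma\cup M\cup\{\iota,\ell_0,\ell_1,\ell_2\}$.

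For $1\le j\le n$, the set $F_j$ consists of

- all words of $\Gamma^{n+1}$, and
- all words $c\mu c'$, with $c,c'\in\Gamma^n$ and $\mu\in A_0\setminus\Gamma$, such that the $j$-th table of $\mu$ is undefined on $c$ or does not return the $j$-th letter of $c'$.

The language $\mathrm{Av}(F_j)$ has a deterministic automaton of polynomial size. It counts positions in the current maximal factor over $\Gamma$. It also stores the letters near position $j$ in this factor and in the previous one, and the move between the two.

Let $F=F_1\cup\cdots\cup F_n$. In a word that avoids $F$, every factor $c\mu c'$ of the above shape satisfies $c'=\mu(c)$. With $D=\Gamma^n(\iota\Gamma^n)^*$, define
$$Z_1=D\,M\,D\,\ell_0\,D\,\ell_1\,D\,\ell_2\,D,\qquad Z_2=\bigcup_{d=0}^2D\,\ell_d\,D\,M_d\,D.$$

Let $A$ be the extension of $A_0$ with the four link letters. For $i=1,2$, let $L_i\subseteq A^+$ be the set of linked words, with blocks in $A_0^+$, that satisfy the following conditions:

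- there is a pivot, it has type $1$, and no later link has type $1$;
- there is a link of type $2$, and all such links come after the pivot;
- all blocks between the pivot and the first link of type $2$ belong to $Z_i$.

We call the factor between these two links the *center* of the word. Both languages have deterministic automata of polynomial size. We show that they are $F$-inseparable exactly when a closed set exists.

**First part: from a closed set to inseparability.** Let $W$ be closed. For each $c\in W$ and each $d$, select a move $\mu\in M_d$ with $c'=\mu(c)\in W$. We call $(c,d,\mu,c')$ a *selected step*. Restrict $W$ to the configurations reachable from the initial one by selected steps. Every element of $W$ is then the target of a selected step: for the initial configuration, use $M_2$.

Fix $k$, and write $\hat c=c(\iota c)^k$. Letting $(c,d,\mu,c')$ range over the selected steps, define
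$$\mathcal Z_1=\{\hat c\,\mu\,\hat c'\,\ell_0\,\hat c'\,\ell_1\,\hat c'\,\ell_2\,\hat c'\}\subseteq Z_1,\qquad\mathcal Z_2=\{\hat c\,\ell_d\,\hat c\,\mu\,\hat c'\}\subseteq Z_2.$$
All these words avoid $F$. The two sets have the same trace. Indeed, $|\hat c|>k$, so in both cases the trace consists of the factors of length $k$ of the words
$$b^k\rangle\,\hat c,\qquad\hat c\,\langle b^k,\qquad\hat c\,\ell_d\,\hat c\qquad(c\in W,\ d\in\{0,1,2\})$$
and of the words $\hat c\,\mu\,\hat c'$ for the selected steps.

For $i=1,2$, let $w_i$ be the product, in some order, of the words $xg_0$ with $x\in\mathcal Z_i$. Choose $x_i\in\mathcal Z_i$, and let
$$z_i=x_i\,g_1\,w_i^h\,x_i\,g_2.$$
We define a sequence $u_1,u_2,\dots$ starting with $u_1=z_1$. Suppose that $z_i$ is the word most recently inserted, counting $u_1$ as an insertion of $z_1$. To get the next word of the sequence, replace the displayed factor $w_i^h$ of this copy of $z_i$ by $w_i^h\,z_{3-i}\,w_i^h$. By Fact 18, the sequence is $\preceq_k$-increasing, so two consecutive words are equivalent.

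In each word of the sequence, all links $g_1$ precede all links $g_2$. The factor between the last $g_1$ and the first $g_2$ is alternately $w_1^hx_1$ and $w_2^hx_2$. Making the last $g_1$ the pivot, we obtain $\equiv_k$-equivalent words of $L_1$ and $L_2$ that avoid $F$.

**Second part: from inseparability to a closed set.** In a word of $L_1\cup L_2$, the factor between any link of type $1$ and any link of type $2$ contains the center. So, for $f\in A_0^+$, the center avoids $f$ if and only if the word belongs to the $\Sigma_2$ language
$$A^*\,G_1\,\mathrm{Av}(\{f\})\,G_2\,A^*.$$
Taking $k$ large, we get $u\in L_1$ and $v\in L_2$ that avoid $F$ and whose centers have the same factors in $A_0^{2n+1}$.

Let $W$ be the set of all $c\in\Gamma^n$ such that $c\ell_0c$ is one of these factors. It is nonempty, since the center of $u$ contains a block of $Z_1$.

Let $c\in W$ and $d\in\{0,1,2\}$. A block of the center of $u$ contains $c\ell_0c$. This block is in $Z_1$ and avoids $F$, so it also contains $c\ell_dc$. Hence a block of the center of $v$ contains $c\ell_dc$. That block is in $Z_2$ and avoids $F$, so it contains $c\mu c'$ with $\mu\in M_d$ and $c'=\mu(c)$. In turn, $c\mu c'$ occurs in a block of the center of $u$, and this block must contain $c'\ell_0c'$. Thus $c'\in W$, and $W$ is closed. ∎

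## 6 Conclusion

Separation of languages given by automata is PSPACE-complete for level two of the Straubing–Thérien hierarchy and EXPTIME-complete for dot-depth two. Both upper bounds come from one greatest fixpoint on quadruples of states. The exponential time bound also uses the fact that this fixpoint can be localized at any letter of the current alphabet.

We have not tried to optimize the exponent in Theorem 10. We have also not considered modular predicates, or the covering problem, in which the number of input languages is part of the instance. Both are natural next cases for the method.

## A Appendix to Section 2

*Proof of Lemma 1.* There are finitely many languages of the form $\{v\mid u\preceq_kv\}$, and they belong to $\Sigma_2$. Choose $K\ge k$ such that every product of $h$ of them is upward closed for $\preceq_K$. Then, whenever $u\preceq_Kv$, every factorization of $u$ into $h$ factors is componentwise $\preceq_k$-below some factorization of $v$.

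Apply this repeatedly along
$$w_1\cdots w_h\preceq_Kx\preceq_Ky\preceq_Kx\preceq_K\cdots.$$
We get an infinite increasing sequence of $h$-tuples above $(w_1,\dots,w_h)$, which alternately factorize $x$ and $y$. It is eventually constant up to $\equiv_k$. Two consecutive tuples from that point on are the required factorizations. ∎

*Proof of Corollary 2.* Increase $k$ so that each $H_i$ is upward closed for $\preceq_k$. Apply Lemma 1 to the given factorization of $u$, with $x=u$ and $y=v$. The two resulting factorizations lie in $H_1\times\cdots\times H_h$. By uniqueness, they are the given ones. ∎

*Proof of Lemma 3.* We may assume $w\ne\varepsilon$. Let $r=5k+2$ and $h=(k+1)r+k$. Consider a sentence $\exists x_1\cdots x_k\forall y_1\cdots y_k\,\varphi$ that holds in $w^h$, and fix witnesses for $x_1,\dots,x_k$. Some $r$ consecutive copies of $w$ contain no witness. Write accordingly
$$w^h=w^i\cdot w^r\cdot w^j,\qquad w^hzw^h=w^i\cdot(w^{h-i}zw^{h-j})\cdot w^j.$$
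In the second word, place the witnesses at the corresponding positions outside the middle factor. Consider any $k$ positions of the second word. It suffices to find $k$ positions of the first word that satisfy the same atomic formulas together with the witnesses and the constants.

Positions outside the middle factor are kept. Among the first $k+1$ copies of $w$ in the middle factor, one contains no chosen position, and the same holds for the last $k+1$ copies. Send the chosen positions of the middle factor that precede the former copy to the positions at the same distance from the left end of $w^r$. Treat those that follow the latter copy symmetrically.

Group the remaining chosen positions into at most $k$ intervals. In case 1, these are single positions. In case 2, they are the maximal sets of consecutive chosen positions. Each interval has length at most $k$, and by hypothesis it spells a factor of $ww$. Divide the $3k$ central copies of $w^r$ into $k$ groups of three. Send the intervals, in order, to occurrences of their labels within the first two copies of distinct groups.

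This map preserves labels, equality and order, and in case 2 it also preserves the successor relation and its negation. Hence the sentence holds in $w^hzw^h$. ∎

## B Appendix to Section 3

*Proof of Proposition 6.* Let $\mathcal N$ be the set of profiles obtained by products and shrinking from the two kinds of profiles in the statement. They are all realizable by Lemma 5. We prove the converse.

Say that a run from $p$ to $p'$ labeled by $w\ne\varepsilon$ is *$k$-covered* by the profile $(\mathrm{alph}(w),p,p',R)$ if $\rho_k(w)\subseteq R$. Inclusion (1) has the following consequence.

> $(*)$ For all $h$ and $k$, there is $K$ such that any concatenation of at most $h$ runs, each $k$-covered by a profile, is $K$-covered by the product of these profiles.

We shall find $K$ such that every run whose label has alphabet $B$ is $K$-covered by a profile of $\mathcal N$. This suffices: a realizable profile with alphabet $B$ has a witness for $K$, so it is a shrinking of the profile covering that witness.

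There are finitely many profiles, and a profile that is not realizable has no witness for large $k$. Hence there is $k_0$ such that $(\mathrm{alph}(w),p,p',\rho_{k_0}(w))$ is realizable for all $p,p'$ and all nonempty $w\in L(p,p')$. In particular, $\rho_{k_0}(w)\subseteq I_B$ for every $w\in B^*$. Moreover, every nonempty run whose alphabet is strictly included in $B$ is $k_0$-covered by a $B$-elementary profile.

**Segments.** A *segment* is a run whose label has alphabet $B$, while no proper prefix of the label does. It consists of a possibly empty run with a smaller alphabet, followed by one transition. Since $\rho_k(a)=\Delta_a$ for a letter $a$, property $(*)$ gives $k_1$ such that every segment $\sigma$ is $k_1$-covered by a $B$-elementary profile. Fix such a profile $g(\sigma)$ for each segment.

Every run with alphabet $B$ can be written $\sigma_1\cdots\sigma_\ell\,\sigma'$, where the $\sigma_i$ are segments and $\sigma'$ is a possibly empty run with a smaller alphabet.

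**Cycles.** A factor $\sigma_i\cdots\sigma_j$ is a *cycle of type $g$* if $g=g(\sigma_i)\cdots g(\sigma_j)$ and the product $gg$ is defined and equal to $g$. Color each pair $i<j$ by $g(\sigma_{i+1})\cdots g(\sigma_j)$. A monochromatic triangle yields a cycle. By Ramsey's theorem, there is $H$, independent of the run, such that any $H$ consecutive segments contain a cycle.

Call a cycle *short* if it has at most $H$ segments. By $(*)$, there is $k_2\ge k_0$ such that every short cycle is $k_2$-covered by its type.

**Bridges.** A *bridge* is a sequence of segments that begins and ends with two disjoint short cycles of the same type $g=(B,p,p,R)$. Apply (1) with three factors. We get $k_3$ such that the label $w$ of any bridge satisfies
$$\rho_{k_3}(w)\subseteq R\,I_B\,R.$$

Let $Y=\{\pi\mid(\pi,\pi)\in R\}$. Since $R=RR$, any pair of $R$ is joined by an $R$-path long enough to repeat an inner vertex. Hence $R=R\,\mathrm{id}_Y\,R$. Also $R\subseteq I_B$, because $g$ is realizable. As $I_B$ is transitive,
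$$R\,I_B\,R=R\,\mathrm{id}_Y\,(R\,I_B\,R)\,\mathrm{id}_Y\,R\subseteq R\,(I_B\cap Y^2)\,R.$$
The profile $(B,p,p,\mathrm{id}_Y)$ is a shrinking of $g$, so it is $B$-elementary. Therefore the bridge is $k_3$-covered by $g\cdot(B,p,p,I_B\cap Y^2)\cdot g$, which belongs to $\mathcal N$.

**Decomposition.** We cut $\sigma_1\cdots\sigma_\ell$ from left to right. As long as at least $H$ segments remain, choose a short cycle among the first $H$ of them, and let $g$ be its type.

- If some short cycle of type $g$ lies entirely after it, cut after such a cycle that ends as late as possible. This removes fewer than $H$ segments followed by a bridge.
- Otherwise, cut after the chosen cycle. This removes at most $H$ segments.

In both cases, the remainder contains no short cycle of type $g$. The number of cuts is thus at most the number of profiles.

Consequently, the whole run is a concatenation of a bounded number of segments and bridges, followed by $\sigma'$. Each nonempty piece is $\max(k_0,k_1,k_3)$-covered by a profile of $\mathcal N$. A last application of $(*)$ gives the required $K$. ∎
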